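\documentclass[11pt,a4paper]{article}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\gr}{gr}

\title{Sharp conditions for the equality of Kolmogorov-Sinai and permutation entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compare the permutation entropy and the Kolmogorov-Sinai entropy of a measure-preserving interval map by means of the permutations occurring in its graph. The entropies coincide if the number of times the graph crosses a level has an integrable logarithm, in particular for maps of bounded variation with an invariant density in $L\log L$. Both integrability conditions are optimal. For maps whose graph avoids finitely many given permutations, we determine the largest possible difference of the entropies. It is zero if one of these permutations is separable. Otherwise it is the logarithm of the growth rate of an explicit permutation class, and at least $\ln(3+2\sqrt2)$. Mixing, ergodicity and continuity are not assumed.
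\end{abstract}

\section{Introduction}\label{intro}

The permutation entropy of Bandt and Pompe \cite{BP} is never smaller than the Kolmogorov-Sinai entropy (KS entropy) of an interval map \cite{KS,GK2020}. This paper is concerned with when the two agree and how far apart they can be. Bandt, Keller, and Pompe \cite{BKP} proved equality for maps with finitely many continuous monotone branches. Gutjahr and Keller \cite{GK2019} extended this to aperiodic maps with countably many intervals of monotonicity forming a partition of finite entropy, and gave more abstract sufficient conditions in \cite{GK2020}. Some hypothesis is needed: Maga and Szepessy \cite{MS} recently showed that the entropies differ for a generic continuous map preserving Lebesgue measure, and for certain maps with countably many monotone branches.

Unakafova, Unakafov, and Keller \cite{UUK} proposed to reach equality without monotonicity by passing step by step from words of ordinal patterns to one long ordinal pattern. For mixing maps they showed that a single step adds little entropy. Here we bound all steps together, under two kinds of conditions on the graph of the map. Neither requires an interval of monotonicity. The first contains the theorems of \cite{BKP,GK2019}, and we show that each is best possible of its kind. We do not claim that they are necessary for an individual map.

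\subsection{Preliminaries}

Let $\Omega\subset\mathbb R$ be an interval with Borel sigma-algebra $\mathbb B$, let $\mu$ be a probability measure on $\mathbb B$, possibly with atoms, and let $T:\Omega\to\Omega$ be measurable and $\mu$-preserving. We write $T^{\circ t}$ for the iterates of $T$ and $\lambda$ for Lebesgue measure. Partitions consist of Borel sets, $H$ denotes the Shannon entropy of a partition or a discrete random variable, and ${\cal Q}_n=\bigvee_{t=0}^{n-1}T^{-\circ t}{\cal Q}$.

The {\it ordinal partition} ${\cal P}(d)$ classifies the points $\omega$ by the permutation that sorts $(T^{\circ d}(\omega),\ldots,T(\omega),\omega)$, with ties resolved by the index. This permutation is the {\it ordinal pattern} of order $d$. The {\it KS entropy} and the {\it permutation entropy} are
\[
 h_\mu(T)=\sup_{\cal Q}h_\mu(T,{\cal Q}),\qquad
 h^*_\mu(T)=\varlimsup_{d\to\infty}\frac{H({\cal P}(d))}{d},
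\]
where ${\cal Q}$ runs over the finite partitions and $h_\mu(T,{\cal Q})=\lim_n H({\cal Q}_n)/n=\inf_n H({\cal Q}_n)/n$. We use the basic facts on entropy in \cite[Chapter 4]{Walters} freely. The {\it folding entropy} (compare \cite{Ruelle}) is
\[
 F_\mu(T)=\sup_{\cal Q}H({\cal Q}\mid T^{-1}\mathbb B).
\]
Since $h_\mu(T,{\cal Q})=H({\cal Q}\mid\bigvee_{t\ge1}T^{-\circ t}{\cal Q})$, we have $F_\mu(T)\le h_\mu(T)$. Equality of the entropies will always be obtained in the stronger form
\begin{equation}\label{Equality}
 \lim_{d\to\infty}\frac{H({\cal P}(d))}{d}=h_\mu(T)=F_\mu(T)<\infty .
\end{equation}

\subsection{The gap between KS and permutation entropy}

The aim of \cite{UUK}, which rests on a criterion from \cite{KUU}, is to find assumptions under which, for every $\varepsilon>0$ and all large $d$, there is some $n_d$ with
\begin{equation}\label{Goal}
 H({\cal P}(d+n-1))-H({\cal P}(d)_n)<(n-1)\varepsilon\quad\text{for all }n\ge n_d .
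\end{equation}
Let $V_d$ be the set of $\omega$ for which no intermediate iterate lies between $\omega$ and $T^{\circ d}(\omega)$. For atomless $\mu$ it is proved in \cite{UUK} that the left side of \eqref{Goal} is at most $\ln2\sum_{i=1}^{n-1}(n-i)\mu(V_{d+i})$, and that $\mu(V_d)\to0$ if $T$ is mixing. This does not yield \eqref{Goal}. Indeed, for aperiodic $T$ almost every point has infinitely many closest returns, so $\sum_d\mu(V_d)=\infty$ (see \cite{GK2020} on the limitations of the method). We work with the graph of $T$ instead.

\begin{definition}
For $A\subset\Omega$ and $y\in\mathbb R$, the {\it crossing number} $N_A(y)\in\{0,1,\ldots,\infty\}$ is the supremum of all $k$ for which there are $u_0<\ldots<u_k$ in $A$ such that, for each $i=1,\ldots,k$, exactly one of $T(u_{i-1})$ and $T(u_i)$ exceeds $y$. We put $N=N_\Omega$.
\end{definition}

\begin{theorem}\label{ThmCrossing}
Suppose that ${\cal M}$ is a finite or countable partition of $\Omega$ with $H({\cal M})<\infty$ and
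\begin{equation}\label{LogCondition}
 \sum_{M\in{\cal M}}\int_M\ln\bigl(1+N_M(T(\omega))\bigr)\,d\mu(\omega)<\infty .
\end{equation}
Then \eqref{Equality} holds.
\end{theorem}

If $T$ is monotone on each $M$, then $N_M\le1$. This case already gives the theorem of \cite{GK2019}, with Borel sets in place of intervals. For ${\cal M}=\{\Omega\}$ the condition reads $\int\ln(1+N)\,d\mu<\infty$, which has the following consequence.

\begin{corollary}\label{CorBV}
Each of the following conditions implies \eqref{Equality}:
\begin{enumerate}
\item[(i)] $T$ has bounded variation and $\mu$ has a density $f$ with $\int f\ln(1+f)\,d\lambda<\infty$.
\item[(ii)] $T$ is continuous and $\int\ln(1+\#T^{-1}(y))\,d\mu(y)<\infty$.
\end{enumerate}
\end{corollary}

The logarithm in \eqref{LogCondition}, the logarithm in (i), and the exponent of variation in (i) are all optimal. Recall that the $\gamma$-variation of $T$ is the supremum of $\sum_i|T(u_i)-T(u_{i-1})|^\gamma$ over all $u_0<\ldots<u_k$.

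\begin{theorem}\label{ThmSharp}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\psi(t)/\ln t\to0$ as $t\to\infty$. There is an ergodic $\lambda$-preserving map $T$ of $[0,1]$ with $h_\lambda(T)=0$ and $h^*_\lambda(T)=\infty$ such that
\begin{enumerate}
\item[(i)] $N$ is finite almost everywhere and $\int\psi(1+N)\,d\lambda<\infty$,
\item[(ii)] $T$ has finite $\gamma$-variation for every $\gamma>1$,
\item[(iii)] an increasing homeomorphism conjugates $T$ to a map of bounded variation and carries $\lambda$ to a measure with a density $f$ satisfying $\int f\psi(f)\,d\lambda<\infty$.
\end{enumerate}
\end{theorem}

The second kind of condition is combinatorial. Let $S_k$ be the set of permutations of length $k$.

\begin{definition}
A finite set $G=\{u_1<\ldots<u_k\}\subset\Omega$ is {\it admissible} if $T$ is injective on it. Its {\it graph pattern} $\sigma(G)\in S_k$ is the permutation whose entries are ordered like $T(u_1),\ldots,T(u_k)$. A set $A\subset\Omega$ {\it contains} $\tau$ if $\tau=\sigma(G)$ for some admissible $G\subset A$, and {\it avoids} $\tau$ otherwise.
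\end{definition}

Similarly, a permutation contains $\tau$ if some subsequence of it is ordered like $\tau$. Let $\Av(\Phi)$ be the class of permutations containing no member of the set $\Phi$, and let
\[
 \gr(\Phi)=\varlimsup_{k\to\infty}\bigl(\#(\Av(\Phi)\cap S_k)\bigr)^{1/k}
\]
be its growth rate. By the theorem of Marcus and Tardos \cite{MT}, $\gr(\Phi)<\infty$ whenever $\Phi\ne\emptyset$. A permutation is {\it simple} if it maps no block of consecutive positions onto consecutive values, except for single positions and the block of all positions. The simple permutations of lengths $2$ to $4$ are $12$, $21$, $2413$ and $3142$. A permutation is {\it separable} if it contains no simple permutation of length at least $4$ or, equivalently, lies in $\Av(\{2413,3142\})$ \cite{BBL,AA}.

If $\Phi$ is finite, nonempty and has no separable member, we put
\[
 g(\Phi)=\max_\Sigma\,\gr(\Sigma),
\]
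where $\Sigma$ runs over the sets obtained by replacing each $\tau\in\Phi$ with one simple permutation of length at least $4$ contained in $\tau$.

\begin{theorem}\label{ThmPatterns}
Let $\Phi$ be a finite nonempty set of permutations, and consider the systems in which some set of full measure avoids all members of $\Phi$.
\begin{enumerate}
\item[(i)] If $\Phi$ has a separable member, then all these systems satisfy \eqref{Equality}.
\item[(ii)] Otherwise they satisfy $h^*_\mu(T)\le h_\mu(T)+\ln g(\Phi)<\infty$.
\item[(iii)] In case (ii) the bound is attained: among these systems there is an ergodic $\lambda$-preserving map of $[0,1]$ with $h_\lambda(T)=0$ and $h^*_\lambda(T)=\ln g(\Phi)$.
\end{enumerate}
\end{theorem}

The separable permutations have growth rate $3+2\sqrt2$ \cite{West} and lie in each class $\Av(\Sigma)$ above. Hence {\it forbidding a permutation forces equality of the entropies if and only if the permutation is separable}, and the largest gap is either $0$ or at least $\ln(3+2\sqrt2)$. It equals $\ln(3+2\sqrt2)$ for $\Phi=\{2413,3142\}$, and $\ln8$ for $\Phi=\{2413\}$ by \cite{Stankova,Bona}. A map with $k$ monotone branches avoids the separable permutation $2\,1\,4\,3\ldots(2k+2)(2k+1)$, so (i) also extends the equality proved in \cite{BKP}.

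Finally, we obtain \eqref{Goal} with $n_d=d$ and without mixing.

\begin{corollary}\label{CorWords}
Under the assumptions of Theorem \ref{ThmCrossing} or of Theorem \ref{ThmPatterns}(i), for every $\varepsilon>0$ there is some $d_\varepsilon$ with
\[
 H({\cal P}(d+n-1))-H({\cal P}(d)_n)<(n-1)\varepsilon\quad\text{for all }n\ge d\ge d_\varepsilon .
\]
\end{corollary}

Section \ref{SecGraph} bounds the permutation entropy in terms of graph patterns. Section \ref{SecWords} gives a lower bound for $H({\cal P}(d)_n)$ and deduces Corollary \ref{CorWords} from \eqref{Equality}. Theorem \ref{ThmCrossing} and Corollary \ref{CorBV} are proved in Section \ref{SecCrossing}, and the upper bounds of Theorem \ref{ThmPatterns} in Section \ref{SecPatterns}. One construction, given in Section \ref{SecExamples}, provides all the examples.

\section{From ordinal patterns to graph patterns}\label{SecGraph}

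Consider the orbit segment
\[
 O_d(\omega)=\{\omega,T(\omega),\ldots,T^{\circ d-1}(\omega)\}
\]
as a set, forgetting the order in time. The set of periodic points is contained in its preimages and has the same measure as they do. So almost every point is periodic or has an infinite orbit, and in both cases $O_d(\omega)$ is admissible. By invariance of $\mu$, every Borel function $w\ge0$ satisfies
\begin{equation}\label{OrbitSum}
 \int\sum_{u\in O_d(\omega)}w(u)\,d\mu(\omega)\le d\int w\,d\mu .
\end{equation}

For example, let $\omega,\ldots,T^{\circ4}(\omega)$ have ranks $2,4,1,5,3$. Then $T$ sends the points of ranks $1,2,4,5$ to those of ranks $5,4,1,3$, and $\sigma(O_4(\omega))=4312$. This pattern, together with the first and the last rank, gives back all ranks. The same device is used in the combinatorics of shifts \cite{Elizalde}.

\begin{lemma}\label{LemReduction}
For all $d\in\mathbb N$ we have $H({\cal P}(d))\le H(\sigma(O_d))+2\ln(d+2)$.
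\end{lemma}
\begin{proof}
Let $\omega$ be periodic or have an infinite orbit. We take ranks in $O=O_{d+1}(\omega)$, and let $a$ be the rank of $\omega$. If $\#O=d+1$, then
\[
 O_d(\omega)=O\setminus\{T^{\circ d}(\omega)\},\qquad T(O_d(\omega))=O\setminus\{\omega\},
\]
and we let $b$ be the rank of $T^{\circ d}(\omega)$. Otherwise $O_d(\omega)=T(O_d(\omega))=O$, and we put $b=0$. In both cases $a$, $b$ and $\sigma(O_d(\omega))$ determine the map sending the rank of $u\in O_d(\omega)$ to the rank of $T(u)$. Iterating this map from $a$ gives the ranks of $\omega,\ldots,T^{\circ d}(\omega)$, and hence the ordinal pattern. The pair $(a,b)$ takes at most $(d+2)^2$ values.
\end{proof}

We shall repeatedly use Gibbs' inequality. If $X$ takes values in a countable set and $\ell$ is a function from this set to $[0,\infty]$, which we call a cost, then
\begin{equation}\label{Gibbs}
 H(X)\le\int\ell(X)\,d\mu+\ln\sum_x e^{-\ell(x)} .
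\end{equation}

Let ${\cal Q}$ be a finite partition and let $\varphi$ be either the identity or $T$. List the points $u\in O_d(\omega)$ in the order of increasing $\varphi(u)$, and replace each by the element of ${\cal Q}$ containing it. Call the resulting word $W_d^\varphi(\omega)$. The word $W^T_d$ is an analogue of the Burrows-Wheeler transform, and the next proof follows the usual analysis of that transform by contexts \cite{Manzini}.

\begin{lemma}\label{LemLabels}
We have $\varlimsup_{d\to\infty}H(W_d^\varphi)/d\le H({\cal Q}\mid\varphi^{-1}\mathbb B)$.
\end{lemma}
\begin{proof}
Let ${\cal J}$ be a partition of $\Omega$ into intervals $J_1<\ldots<J_l$. Put $p_j(Q)=\mu(Q\mid\varphi^{-1}J_j)$ for $Q\in{\cal Q}$, taking any probability vector if $\varphi^{-1}J_j$ is null. Cut $W_d^\varphi$ into $l$ consecutive, possibly empty, subwords according to the interval containing $\varphi(u)$. Give a letter $Q$ in the $j$-th subword the cost $-\ln p_j(Q)$, and let $\ell$ be the total cost of the $l$-tuple of subwords.

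The sum of $e^{-\ell}$ over all tuples with prescribed lengths is $1$, and there are at most $(d+1)^l$ choices of lengths. By \eqref{OrbitSum} the expected cost is at most $dH({\cal Q}\mid\varphi^{-1}{\cal J})$. Thus \eqref{Gibbs} gives
\[
 H(W_d^\varphi)\le dH({\cal Q}\mid\varphi^{-1}{\cal J})+l\ln(d+1).
\]
Divide by $d$ and let $d\to\infty$. Then let ${\cal J}$ run through a refining sequence generating $\mathbb B$, along which $H({\cal Q}\mid\varphi^{-1}{\cal J})\to H({\cal Q}\mid\varphi^{-1}\mathbb B)$.
\end{proof}

\begin{definition}
The {\it pattern entropy} of $A\in\mathbb B$ is
\[
 \eta(A)=\varlimsup_{d\to\infty}\frac{H(\sigma(O_d\cap A))}{d}.
\]
\end{definition}

Changing $A$ by a null set does not change $\eta(A)$. If $A$ avoids $12$ or $21$, that is, if $T$ is weakly monotone on $A$, then $\sigma(O_d\cap A)$ is determined by its length, and $\eta(A)=0$.

\begin{proposition}\label{PropMain}
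For every finite partition ${\cal Q}$,
\[
 h^*_\mu(T)\le H({\cal Q}\mid T^{-1}\mathbb B)+\sum_{Q\in{\cal Q}}\eta(Q).
\]
In particular, $h^*_\mu(T)\le\eta(\Omega)$.
\end{proposition}
\begin{proof}
Let $\sigma_Q=\sigma(O_d\cap Q)$. The point of $O_d$ that gives the $i$-th occurrence of $Q$ in $W_d^{\rm id}$ gives the $\sigma_Q(i)$-th occurrence of $Q$ in $W_d^T$. So the two words and the patterns $\sigma_Q$ determine $\sigma(O_d)$, whence
\[
 H(\sigma(O_d))\le H(W_d^{\rm id})+H(W_d^T)+\sum_{Q\in{\cal Q}}H(\sigma_Q).
\]
Now apply Lemmas \ref{LemReduction} and \ref{LemLabels}, noting that $H({\cal Q}\mid\mathbb B)=0$.
\end{proof}

Maga \cite{Maga} studies graph patterns of independently sampled points. In that setting he also splits a pattern into subpatterns and their interlacing, and notes that pattern avoidance gives a linear bound on the entropy. In Proposition \ref{PropMain} the interlacing costs at most the folding entropy, whatever the Borel sets $Q$ and the dependence along the orbit.

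\section{The partitions ${\cal P}(d)_n$ and ${\cal P}(d+n-1)$}\label{SecWords}

The inequality $h_\mu(T)\le h_\mu^*(T)$ is known \cite{KS,GK2020}. We need it in a form that is uniform in $n$.

\begin{lemma}\label{LemLower}
We have
\[
 \varliminf_{d\to\infty}\ \inf_{n\in\mathbb N}\frac{H({\cal P}(d)_n)}{d+n}\ge h_\mu(T).
\]
\end{lemma}
\begin{proof}
Let ${\cal J}$ be a partition of $\Omega$ into $l$ intervals. The ordinal pattern of $d+1$ successive iterates, together with the number of these iterates in each interval, determines which interval contains which iterate. There are at most $(d+2)^l$ possibilities for these numbers. The times $0,\ldots,d+n-1$ are covered by at most $n/d+2\le2(d+n)/d$ windows $\{i,\ldots,i+d\}$ with $0\le i<n$. Therefore
\[
 (d+n)\,h_\mu(T,{\cal J})\le H({\cal J}_{d+n})\le H({\cal P}(d)_n)+\frac{2(d+n)}{d}\,l\ln(d+2).
\]
Divide by $d+n$ and let $d\to\infty$. The supremum of $h_\mu(T,{\cal J})$ over the interval partitions is $h_\mu(T)$, because they generate $\mathbb B$.
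\end{proof}

Taking $n=1$, we get
\begin{equation}\label{Chain}
 F_\mu(T)\le h_\mu(T)\le\varliminf_{d\to\infty}\frac{H({\cal P}(d))}{d}\le h_\mu^*(T).
\end{equation}
So \eqref{Equality} holds as soon as $h^*_\mu(T)$ is finite and at most $F_\mu(T)$.

\begin{proof}[Proof of Corollary \ref{CorWords}]
Write $h=h_\mu(T)$. By \eqref{Equality} and Lemma \ref{LemLower}, for large $d$ and all $n$,
\[
 H({\cal P}(d+n-1))<(d+n)(h+\varepsilon/6),\qquad H({\cal P}(d)_n)>(d+n)(h-\varepsilon/6).
\]
The difference is thus less than $(d+n)\varepsilon/3$, which is at most $(n-1)\varepsilon$ for $n\ge d\ge3$.
\end{proof}

\section{Proof of Theorem \ref{ThmCrossing}}\label{SecCrossing}

We begin with a form of Banach's indicatrix theorem \cite{Banach} that needs no continuity.

\begin{lemma}\label{LemBanach}
Each function $N_A$ is Borel, and $\int_{\mathbb R}N\,d\lambda$ is the total variation of $T$.
\end{lemma}
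\begin{proof}
For $G=\{u_0<\ldots<u_k\}$, the function $N_G$ is the sum of the indicator functions of the intervals $[a_i,b_i)$ with endpoints $T(u_{i-1})$ and $T(u_i)$. Hence $\int N_G\,d\lambda=\sum_i|T(u_i)-T(u_{i-1})|$. Moreover, $N_A$ is the supremum of $N_G$ over the finite sets $G\subset A$. Any union of intervals $[a,b)$ is the union of countably many of them. Applying this to the sets $\{N_A\ge k\}$, we find finite sets $G_1\subset G_2\subset\ldots\subset A$ with $N_{G_j}\uparrow N_A$. This gives measurability, and the formula follows by monotone convergence.
\end{proof}

Now let ${\cal M}$ be as in Theorem \ref{ThmCrossing}. Write $M(u)$ for the element of ${\cal M}$ containing $u$, and put
\[
 K(u)=N_{M(u)}(T(u)),\qquad w(u)=2\ln(K(u)+2)-2\ln\mu(M(u))+\ln7 .
\]
The assumptions of the theorem say that $w$ is integrable.

\begin{lemma}\label{LemCode}
For every $A\in\mathbb B$ we have $\eta(A)\le\int_Aw\,d\mu$.
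\end{lemma}
\begin{proof}
We use the insertion encoding of permutations \cite{FV,ALR}. Let $G=\{v_1,\ldots,v_s\}$ be a subset of some $M\in{\cal M}$ with $T(v_1)<\ldots<T(v_s)$. For $j=0,\ldots,s$, read $G$ from left to right, replace $v_i$ by $i$ for $i\le j$, and replace each maximal run of the other points by one symbol $\diamond$. The word for $j=0$ is $\diamond$, and the word for $j=s$ is $\sigma(G)$. The $j$-th word arises from the preceding one by replacing its $a$-th symbol $\diamond$, for some $a$, with one of
\[
 j,\qquad \diamond\,j,\qquad j\,\diamond,\qquad \diamond\,j\,\diamond .
\]
Let $a(v_j)=a$, and let $b(v_j)\in\{1,2,3,4\}$ record the replacement. The sequence of these pairs determines $\sigma(G)$. The symbols $\diamond$ in the $j$-th word are the maximal runs of points $u\in G$ with $T(u)>T(v_j)$, so there are at most $K(v_j)+1$ of them. The preceding word has at most one more. Hence
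\begin{equation}\label{Slots}
 a(v_j)\le K(v_j)+2 .
\end{equation}

Apply this encoding to each of the sets $O_d\cap A\cap M$, and form two lists indexed by $u\in O_d\cap A$. The first consists of the sets $M(u)$ in the order of increasing $u$. The second consists of the triples $(M(u),a(u),b(u))$ in the order of increasing $T(u)$. The second list determines all patterns $\sigma(O_d\cap A\cap M)$. As in the proof of Proposition \ref{PropMain}, the two lists then determine $\sigma(O_d\cap A)$.

Give an entry $M$ of the first list the cost $-\ln\mu(M)$, and an entry $(M,a,b)$ of the second the cost $\ln(7a^2)-\ln\mu(M)$. Let $\ell$ be the total cost. Since $\sum_M\mu(M)=1$ and $4\sum_{a\ge1}a^{-2}<7$, the sum of $e^{-\ell}$ over all pairs of lists of a given common length is at most $1$. By \eqref{Slots}, $\ell\le\sum_{u\in O_d\cap A}w(u)$. Now \eqref{OrbitSum} and \eqref{Gibbs} give
\[
 H(\sigma(O_d\cap A))\le d\int_Aw\,d\mu+\ln(d+1).\qedhere
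\]
\end{proof}

\begin{lemma}\label{LemMonotone}
Up to a null set, $\Omega$ is the union of disjoint Borel sets $A_1,A_2,\ldots$ on each of which $T$ is weakly monotone.
\end{lemma}
\begin{proof}
For $M\in{\cal M}$ and rational $z$, put
\begin{align*}
 M_z^+&=\{u\in M\mid u<z,\ T(v)>T(u)\text{ for all }v\in M\cap(u,z)\},\\
 M_z^-&=\{u\in M\mid u<z,\ T(v)\le T(u)\text{ for all }v\in M\cap(u,z)\}.
\end{align*}
Clearly $T$ is weakly monotone on each of these countably many sets. If $u$ lies in none of them, then both $T(v)>T(u)$ and $T(v)\le T(u)$ occur for points $v\in M(u)$ arbitrarily close to $u$ on the right. This forces $K(u)=\infty$, which happens only on a null set. Each $M_z^\pm$ is the difference of a Borel set and a projection of a Borel set, so it is $\mu$-measurable. Replace the sets by Borel subsets of the same measure and make them disjoint.
\end{proof}

To prove Theorem \ref{ThmCrossing}, let $R_r=\Omega\setminus(A_1\cup\ldots\cup A_r)$ and apply Proposition \ref{PropMain} to $\{A_1,\ldots,A_r,R_r\}$. As $\eta(A_i)=0$, Lemma \ref{LemCode} gives
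\[
 h_\mu^*(T)\le F_\mu(T)+\int_{R_r}w\,d\mu .
\]
The integral tends to $0$ as $r\to\infty$, because $\mu(R_r)\to0$. Also $h^*_\mu(T)\le\eta(\Omega)\le\int w\,d\mu<\infty$. In view of \eqref{Chain}, this proves the theorem.

\begin{proof}[Proof of Corollary \ref{CorBV}]
We check that $\int\ln(1+N)\,d\mu<\infty$. In case (i), wherever $f>0$ we have $1+N\le(1+f)(1+N/f)$, and so
\[
 f\ln(1+N)\le f\ln(1+f)+N .
\]
The right side is $\lambda$-integrable by Lemma \ref{LemBanach}. In case (ii), each interval $[u_{i-1},u_i]$ in the definition of $N(y)$ contains a preimage of $y$. Hence $N(y)\le2\,\#T^{-1}(y)$.
\end{proof}

\section{Proof of Theorem \ref{ThmPatterns}(i) and (ii)}\label{SecPatterns}

For $\alpha\in S_k$, the {\it inflation} $\alpha[\tau_1,\ldots,\tau_k]$ is obtained by replacing the $i$-th entry of $\alpha$ with a block of consecutive values ordered like $\tau_i$, the blocks being ordered like $\alpha$. We write $\tau_1\oplus\tau_2=12[\tau_1,\tau_2]$ and $\tau_1\ominus\tau_2=21[\tau_1,\tau_2]$. The following facts are standard \cite{AA}.
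\begin{enumerate}
\item[(P1)] Every permutation of length at least $2$ is an inflation of a simple permutation of length at least $2$.
\item[(P2)] A simple permutation contained in $\alpha[\tau_1,\ldots,\tau_k]$ is contained in $\alpha$ or in some $\tau_i$.
\end{enumerate}

The next lemma explains why only the simple permutations inside a forbidden pattern matter.

\begin{lemma}\label{LemSimple}
Let $A\in\mathbb B$ avoid $\tau$. Up to a null set, $A$ is a countable union of Borel sets, each avoiding some simple permutation of length at least $2$ contained in $\tau$.
\end{lemma}
\begin{proof}
Call a Borel subset of $A$ good if it avoids such a simple permutation. Choose a countable union of good sets of maximal measure, and let $Z$ be its complement in $A$. Then no subset of $Z$ of positive measure is good. We claim that every Borel set $B\subset Z$ with $\mu(B)>0$ contains every permutation $\rho$ contained in $\tau$. Taking $\rho=\tau$ then shows that $\mu(Z)=0$.

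We use induction on the length of $\rho$, the case of length $1$ being trivial. By (P1), write $\rho=\alpha[\rho_1,\ldots,\rho_k]$ with $\alpha$ simple and $k\ge2$. Remove from $B$ all null sets of the form $B\cap I\cap T^{-1}(J)$, where $I$ and $J$ are open intervals with rational endpoints. The remaining set has positive measure, so it contains points $u_1<\ldots<u_k$ with graph pattern $\alpha$. Choose disjoint open rational intervals $I_i\ni u_i$ and disjoint open rational intervals $J_i\ni T(u_i)$. Since $u_i$ was not removed, $B\cap I_i\cap T^{-1}(J_i)$ has positive measure. By induction it contains a set $G_i$ with graph pattern $\rho_i$. Then $G_1\cup\ldots\cup G_k$ has graph pattern $\rho$.
\end{proof}

\begin{lemma}\label{LemGrowth}
If $A\in\mathbb B$ avoids all members of $\Sigma\neq\emptyset$, then $\eta(A)\le\mu(A)\ln\max\{1,\gr(\Sigma)\}$.
\end{lemma}
\begin{proof}
Let $z>\max\{1,\gr(\Sigma)\}$, and give each permutation of length $k$ in $\Av(\Sigma)$ the cost $k\ln z$. The sum in \eqref{Gibbs} is then finite and independent of $d$. By \eqref{OrbitSum}, the expected cost of $\sigma(O_d\cap A)$ is at most $d\mu(A)\ln z$. Hence $\eta(A)\le\mu(A)\ln z$.
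\end{proof}

Now let a set of full measure avoid all members of $\Phi$. By Lemma \ref{LemGrowth} and the Marcus-Tardos theorem, there is a constant $C<\infty$ with $\eta(A)\le C\mu(A)$ for all $A\in\mathbb B$. In particular, $h^*_\mu(T)\le C$.

Apply Lemma \ref{LemSimple} to each $\tau\in\Phi$ and pass to a common refinement. This gives disjoint Borel sets $A_1,A_2,\ldots$ covering almost all of $\Omega$ such that $A_i$ avoids, for each $\tau\in\Phi$, a simple permutation of length at least $2$ contained in $\tau$. If one of these simple permutations is $12$ or $21$, then $\eta(A_i)=0$. This happens for every $i$ when $\Phi$ has a separable member. For all other $i$, Lemma \ref{LemGrowth} gives $\eta(A_i)\le\mu(A_i)\ln g(\Phi)$. With $R_r=\Omega\setminus(A_1\cup\ldots\cup A_r)$, Proposition \ref{PropMain} yields
\[
 h^*_\mu(T)\le F_\mu(T)+\sum_{i=1}^r\eta(A_i)+C\mu(R_r).
\]
Letting $r\to\infty$ and using \eqref{Chain} proves (i) and (ii).

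\section{Proof of Theorems \ref{ThmSharp} and \ref{ThmPatterns}(iii)}\label{SecExamples}

Our examples are limits of iterated inflations, like the pattern-avoiding graphs in \cite{GHKP,Maga}. As in \cite{MS}, entropy is produced by placing many permutations side by side. To reach the exact constant, we let the orbit meet an independent permutation on each of many levels of a tower. A counter joins the different choices into one ergodic system.

\begin{proposition}\label{PropConstruction}
For $k\in\mathbb N$, let $m_k\ge2$ be an integer, $\emptyset\ne D_k\subset S_{m_k}$, and $0<p_k<1$. There is an ergodic $\lambda$-preserving map $T$ of $[0,1]$ with $h_\lambda(T)=0$ and the following properties.
\begin{enumerate}
\item[(a)] $h^*_\lambda(T)\ge\varlimsup_{k\to\infty}\,p_k\ln(\#D_k)/(m_k+1)$.
\item[(b)] If $\Sigma$ consists of simple permutations of length at least $4$ and $D_k\subset\Av(\Sigma)$ for all $k$, then a set with countable complement avoids all members of $\Sigma$.
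\item[(c)] $N\le7+\sum_k(m_k+4)\mathbf 1_{U_k}$ for some Borel sets $U_k$ with $\lambda(U_k)\le2p_k$.
\item[(d)] $T$ has finite $\gamma$-variation for every $\gamma>1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct integers $q_k$ and maps $T_k$. The map $T_k$ fixes $1$ and permutes the intervals $[i/q_k,(i+1)/q_k)$, $0\le i<q_k$, by translations in a single cycle. We call these the $k$-intervals. With $B_k=3+\sum_{i\le k}(m_i+4)$, we take $q_k$ so large that
\begin{equation}\label{Large}
 \lceil p_kq_k\rceil+m_k\le\min\{1,2p_k\}\,q_k\qquad\text{and}\qquad q_k\ge2B_k^{\,k}.
\end{equation}
On $[0,1)$, let $T_1$ be the rotation by $1/q_1$.

Given $T_k$, write $q=q_k$, $m=m_k$, $r=\lceil p_kq\rceil$ and $E=(\#D_k)^r$, and let $S_m$ act on $\{0,\ldots,m-1\}$. Number the $k$-intervals so that $T_k(I_t)=I_{t+1}$, with indices modulo $q$. List the elements of $D_k^r$ as $(\pi_{a,0},\ldots,\pi_{a,r-1})$, $0\le a<E$. For each $a$, choose $\pi_{a,r},\ldots,\pi_{a,r+m-2}$, each a transposition or the identity, with
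\[
 \pi_{a,r+m-2}\circ\ldots\circ\pi_{a,0}={\rm id}.
\]
Choose an integer $L\ge k+1$ so large that $q_{k+1}=qEmL$ satisfies \eqref{Large} for $k+1$. Label the $(k+1)$-intervals in each $I_t$ from left to right by the triples $(a,b,c)$ with $0\le a<E$, $0\le b<m$ and $0\le c<L$, in lexicographic order. The counter is the cyclic permutation
\[
 s(a,b,c)=\begin{cases}
 (a,b+1,c)&\text{if }b<m-1,\\
 (a,0,c+1)&\text{if }b=m-1,\ c<L-1,\\
 (a+1\bmod E,0,0)&\text{if }b=m-1,\ c=L-1.
 \end{cases}
\]
Let $T_{k+1}$ translate the subinterval $(a,b,c)$ of $I_t$ onto the subinterval $s_t(a,b,c)$ of $I_{t+1}$, where
\[
 s_t(a,b,c)=\begin{cases}
 (a,\pi_{a,t}(b),c)&\text{if }0\le t<r+m-1,\\
 s(a,b,c)&\text{if }t=r+m-1,\\
 (a,b,c)&\text{if }r+m\le t<q.
 \end{cases}
\]
Since $s_{q-1}\circ\ldots\circ s_0=s$, the map $T_{k+1}$ permutes the $(k+1)$-intervals in a single cycle. Reading the values of $s$ in lexicographic order shows that
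\begin{equation}\label{Counter}
 s=(\beta\oplus1\oplus\beta\oplus1\oplus\ldots\oplus\beta)\ominus1,\qquad
 \beta={\rm id}_{(m-1)L}\ominus{\rm id}_{L-1},
\end{equation}
with $E$ copies of $\beta$, where ${\rm id}_j$ is the increasing permutation of length $j$. By (P2), $s$ is separable.

We have $T_l(I)=T_k(I)$ for every $k$-interval $I$ and all $l\ge k$. So the maps $T_k$ converge uniformly to a Borel map $T$, and $T(I)$ lies in the closure of $T_k(I)$. No point lies in the closures of three $k$-intervals, so each point has at most two preimages in $[0,1)$. Hence there is a set $\Omega_0\subset[0,1)$ with countable complement such that $T(I\cap\Omega_0)\subset T_k(I)$ for all $k$ and all $k$-intervals $I$.

Thus, up to null sets, $T$ permutes the $k$-intervals cyclically. As these partitions generate $\mathbb B$, the map $T$ preserves $\lambda$ and has KS entropy $0$. An invariant set has the same measure in all $k$-intervals, for every $k$, and therefore has measure $0$ or $1$.

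(a) Keep the notation of step $k$, and put $d=(m+1)q$. Let $t_0\in\{0,\ldots,q-1\}$ be the first time at which the orbit of $\omega$ is in $I_0$, and let $(a,b,c)$ be its label at that time. The $(k+1)$-intervals correspond bijectively to the values of $(t_0,a,b,c)$, so these four variables are independent and uniformly distributed.

Suppose that $c<L-1$. At the times $t_0+iq$, $0\le i<m$, the first label is then $a$, and the second is $b+i\bmod m$. So for each $t\le r$ the $m$ points
\[
 T^{\circ(t_0+iq+t)}(\omega),\qquad 0\le i<m,
\]
lie in $I_t$, have first label $a$, and have distinct second labels. Their second labels are therefore their relative ranks, counted from $0$. All the times involved are less than $d$. Comparing the ranks for $t$ and $t+1$, we see that $t_0$ and the ordinal pattern of order $d$ determine $\pi_{a,t}$ for all $t<r$, and hence determine $a$. Conditioning on $t_0$ and $c$, we obtain
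\[
 \frac{H({\cal P}(d))}{d}\ge\Bigl(1-\frac1L\Bigr)\frac{\ln E}{(m+1)q}
 \ge\frac{k}{k+1}\cdot\frac{p_k\ln\#D_k}{m_k+1}.
\]

(b) Let $\theta_k\in S_{q_k}$ describe the action of $T_k$ on the $k$-intervals, numbered from left to right. The class $\Av(\Sigma)$ is closed under inflation by (P2). It contains all separable permutations, among them $\theta_1$, the transpositions, and the counter. So it contains every $s_t$. As $\theta_{k+1}$ is an inflation of $\theta_k$ by the $s_t$, it contains every $\theta_k$. The points of an admissible set $G\subset\Omega_0$ lie in distinct $k$-intervals for large $k$, and then $\theta_k$ contains $\sigma(G)$.

(c) Let $N^{(k)}$ be the crossing number of $T_k$ on $[0,1]$. It vanishes outside $[0,1)$, as does $N$, and $N^{(1)}\le3$. In the notation of step $k$, put $U_k=I_1\cup\ldots\cup I_{r+m}$, so that $\lambda(U_k)\le2p_k$ by \eqref{Large}.

Let $y\in I_{t+1}$. The indicator functions of $\{T_k>y\}$ and $\{T_{k+1}>y\}$ agree outside $I_t$, and they agree everywhere if $y\notin U_k$. If $t<r+m-1$, the second function is constant on each side of the part of $I_t$ having the same first label as $y$. This part consists of $m$ intervals on which $T_{k+1}$ is a translation, and only one of their images contains $y$. So the function changes its value at most $m+2$ times on $I_t$. If $t=r+m-1$, it does so at most $4\le m+2$ times, by \eqref{Counter}. Allowing two more changes at the ends of $I_t$, we get
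\begin{equation}\label{CrossStep}
 N^{(k+1)}\le N^{(k)}+(m_k+4)\mathbf 1_{U_k}.
\end{equation}
Now take points $u_i$ as in the definition of $N(y)$. At most two of them are mapped to $y$, and deleting these loses at most four crossings. For the others, $T(u_i)$ and $T_k(u_i)$ lie on the same side of $y$ when $k$ is large. Hence $N\le4+\sup_kN^{(k)}$, and (c) follows from \eqref{CrossStep}.

(d) By \eqref{CrossStep} and Lemma \ref{LemBanach}, $T_{k+1}-T_k$ has total variation at most $2B_k$. Its absolute value is at most $1/q_k$. By \eqref{Large}, its $\gamma$-variation is therefore at most
\[
 2B_k(2/q_k)^{\gamma-1}\le2B_k^{\,1-k(\gamma-1)} .
\]
Since $B_k\ge3$, the $\gamma$-th roots of these numbers are summable. Minkowski's inequality, applied to $T=T_1+\sum_k(T_{k+1}-T_k)$, gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPatterns}(iii)]
Let $\Sigma$ attain the maximum in the definition of $g(\Phi)$. Choose $m_k\to\infty$ so that the sets $D_k=\Av(\Sigma)\cap S_{m_k}$ satisfy $(\#D_k)^{1/m_k}\to g(\Phi)$, and let $p_k\to1$. Take $T$ from Proposition \ref{PropConstruction}. By (b), a set of full measure avoids all members of $\Sigma$, and hence all members of $\Phi$. By (a), $h^*_\lambda(T)\ge\ln g(\Phi)$. Since $h_\lambda(T)=0$, part (ii) of the theorem gives the reverse inequality.
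\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Choose the integers $m_k$ successively so large that
\[
 \ln m_k>k2^k,\qquad \psi(2m_k)\le\frac{\ln m_k}{k2^k},\qquad 8+\sum_{i\le k}(m_i+4)\le2m_k .
\]
Apply Proposition \ref{PropConstruction} with $D_k=S_{m_k}$ and $p_k=k/\ln m_k<2^{-k}$. By Stirling's formula, $p_k\ln(m_k!)/(m_k+1)$ is asymptotic to $k$, so (a) gives $h_\lambda^*(T)=\infty$. Statement (ii) is (d).

By the Borel-Cantelli lemma, almost every $y$ lies in only finitely many of the sets $U_k$. If it lies in none, then $1+N(y)\le8$. If $U_k$ is the last one containing it, then $1+N(y)\le2m_k$. Consequently
\[
 \int_0^1\psi(1+N)\,d\lambda\le\psi(8)+\sum_k2p_k\psi(2m_k)\le\psi(8)+2,
\]
which proves (i).

For (iii), let $\chi(y)=C\int_0^y(1+N)^{-1}d\lambda$, where $C\ge1$ is chosen so that $\chi(1)=1$. This is an increasing, absolutely continuous homeomorphism of $[0,1]$. The map $\chi\circ T\circ\chi^{-1}$ has crossing number $N\circ\chi^{-1}$. By Lemma \ref{LemBanach}, its total variation is
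\[
 C\int_0^1\frac{N}{1+N}\,d\lambda\le C .
\]
The image of $\lambda$ under $\chi$ has the density $f=(1+N\circ\chi^{-1})/C$, and
\[
 \int_0^1f\psi(f)\,d\lambda=\int_0^1\psi\Bigl(\frac{1+N}{C}\Bigr)d\lambda<\infty
\]
by (i).
\end{proof}

\begin{remark}
If $T$ is continuous and the whole interval avoids some $\tau\in S_k$, then \eqref{Equality} holds for every invariant measure, whether or not $\tau$ is separable. Indeed, $N(y)\ge k$ would give $k$ disjoint intervals whose images cover a common interval $(y,y')$ with $y'>y$, and every permutation of length $k$ would occur. So $N<k$, and Theorem \ref{ThmCrossing} applies.
\end{remark}

\end{document}
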